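\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}

\title{Chern--Ricci deformations and linear growth in Hofer's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

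\begin{document}

\begin{abstract}
We show that the iterates of a typical non-autonomous Hamiltonian diffeomorphism leave the identity at linear speed in Hofer's metric. More precisely, linear growth is $C^\infty$-open and dense inside a $C^1$-open and dense set. This holds for tori and complex projective spaces of every dimension. On the universal cover of the Hamiltonian group it holds for every closed semipositive symplectic manifold, after an arbitrarily small deformation of the symplectic form.

The main tool is a variation formula. If the symplectic form is moved in the direction of the first Chern class, and the Hamiltonian by its own Maslov index density, then the asymptotic spectral invariant changes at a rate given by an average Maslov quasimorphism. No elliptic island or other invariant set is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

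Let $(M^{2n},\om)$ be a closed connected symplectic manifold. The Hofer norm of an element $\phi$ of $\Ham(M,\om)$, or of its universal cover $\tHam(M,\om)$, is
\[
\|\phi\|=\inf\int_0^1\big(\max_M H_t-\min_M H_t\big)\,dt,
\]
the infimum being over the Hamiltonians that generate $\phi$. A basic problem, raised by Polterovich \cite{Po}, is to understand the sequence $\|\phi^k\|$. Alizadeh and Shelukhin \cite{AS} recently showed that it stays away from zero for every $\phi\neq\mathrm{id}$ on a surface of positive genus, and for several classes of autonomous flows in higher dimensions. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved the same for $C^\infty$-generic $\phi$ on any $M$.

In this paper we ask for the strongest possible form of non-recurrence, namely {\em linear growth}:
\[
\|\phi\|_{\st}:=\lim_{k\to\infty}\frac{\|\phi^k\|}{k}>0 .
\]
This does not hold for all $\phi\neq\mathrm{id}$, so the question is whether it holds for most. For autonomous Hamiltonians it holds $C^\infty$-generically; see \cite[Chapter 6]{PR}. For non-autonomous ones the closest result is due to Kislev \cite{Ki}, who proved that on certain manifolds it holds on a $C^1$-open and dense subset of $\tHam$.

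The natural way to produce linear growth is to find an elliptic island and to twist inside it, so that the Calabi invariant takes over, as in \cite{Os}. This approach meets two obstacles. It is not known how to create elliptic periodic points by $C^\infty$-small perturbations of a general map, and a partially hyperbolic map has none. We give a different mechanism, which works with $C^\infty$-small perturbations and does not use any invariant set.

\begin{definition}
Let $\mathcal G$ be $\Ham(M,\om)$ or $\tHam(M,\om)$. We say that {\em linear growth is typical} in $\mathcal G$ if there is a $C^1$-open and $C^1$-dense set $\mathcal O\subset\mathcal G$ in which the elements with $\|\phi\|_{\st}>0$ form a $C^\infty$-open and $C^\infty$-dense subset.
\end{definition}

In that case linear growth holds, in particular, on a $C^1$-open and dense subset of $\mathcal G$.

\subsection*{Main results}
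Recall that $(M,\om)$ is {\em semipositive} if $\om(A)\le0$ for all $A\in\pi_2(M)$ with $3-n\le c_1(A)<0$. Symplectically aspherical manifolds, monotone manifolds, manifolds with $c_1=0$, and all symplectic manifolds of dimension at most six are semipositive.

\begin{alphatheorem}\label{thm:A}
Let $(M,\om)$ be closed and semipositive, with $c_1=a[\om]$ in $H^2(M;\R)$ for some $a\in\R$. Then linear growth is typical in $\tHam(M,\om)$. It is typical in $\Ham(M,\om)$ if moreover $M$ is symplectically aspherical, or is $\C P^n$, or is a minimal four-manifold that is not rational or ruled.
\end{alphatheorem}

For example, linear growth is typical in $\Ham$ for all linear symplectic tori $T^{2n}$, all $\C P^n$, all closed surfaces, K3 surfaces, and compact quotients of the complex ball. On $\C P^n$ the spectral norm is bounded \cite{EP}, so it does not detect this growth.

The condition on $c_1$ can be dropped if the symplectic form is allowed to move slightly. Let $\rho$ be any closed two-form representing $c_1$, for instance a suitably normalized Chern--Ricci form. Put $\om_s=\om+s\rho$, and fix $s_*>0$ such that $\om_s$ is symplectic for $s\in[0,s_*]$.

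\begin{alphatheorem}\label{thm:B}
Let $(M,\om)$ be any closed semipositive symplectic manifold. For all but countably many $s\in[0,s_*]$, linear growth is typical in $\tHam(M,\om_s)$. For these $s$ it is also typical in $\Ham(M,\om_s)$ if $M$ is symplectically aspherical, or is a minimal four-manifold that is not rational or ruled.
\end{alphatheorem}

\subsection*{The variation formula}
The set $\mathcal O$ is explicit. It is the complement of the zero set of a homogeneous quasimorphism $\fS:\tHam(M,\om)\to\R$, defined in \S\ref{sec:qm}. This is the average asymptotic Maslov winding of the linearized flow, corrected by a scalar curvature term. The construction goes back to Ruelle \cite{Ru} and Barge--Ghys \cite{BG}. Quasimorphisms of this kind on closed manifolds were defined by Entov \cite{En} for $c_1=0$, by Py \cite{Py} in the monotone case, and by Shelukhin \cite{Sh} in general. We check directly the few properties that we use.

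Let $\zeta(\om,H)$ be the mean-normalized asymptotic spectral invariant of the fundamental class; see \S\ref{sec:spectral}. Its absolute value is a lower bound for the growth rate in $\tHam$.

\begin{alphatheorem}\label{thm:C}
Let $(M,\om)$ be closed and semipositive, $H\in C^\infty(\R/\Z\times M)$ and $\eps>0$. There are $G\in C^\infty(\R/\Z\times M)$, $\delta>0$ and a $C^2$-neighborhood $\mathcal U$ of $H$ such that, for every $K\in\mathcal U$, the function
\[
s\longmapsto\zeta(\om+s\rho,\,K+sG)-s\,\fS(H)
\]
is $\eps$-Lipschitz on $[0,\delta]$.
\end{alphatheorem}

\begin{remark}
Suppose $c_1=0$, so that we may take $\rho=0$, and suppose $\fS(H)\ne0$. For $\eps<|\fS(H)|$ the invariant $\zeta$ is then strictly monotone along each of the parallel segments $\{K+sG\}_{s\in[0,\delta]}$, $K\in\mathcal U$. So each segment contains at most one Hamiltonian without linear growth.
\end{remark}

The remaining ingredient holds without any assumption on $M$.

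\begin{alphatheorem}\label{thm:D}
On every closed symplectic manifold, the set $\{\fS\neq0\}$ is $C^1$-open and $C^1$-dense in $\tHam(M,\om)$.
\end{alphatheorem}

These results fall short of full $C^\infty$-genericity, since we do not treat the $C^\infty$-interior of $\{\fS=0\}$. We also cannot remove the countable exceptional set in Theorem \ref{thm:B}. By \S\ref{sec:proofs}, a negative answer to the following question would close the first gap.

\begin{question}
Can $\fS$ vanish on a non-empty $C^\infty$-open subset of $\tHam(M,\om)$?
\end{question}

\subsection*{Outlines of the proofs}

\subsubsection*{Theorem \ref{thm:C}}
The spectral invariant of the $k$-th iterate is the action of a capped orbit of Conley--Zehnder index $n$, however large $k$ is. When $\om$ moves in the direction $\rho$, this action changes by minus the integral of $\rho$ over the capping. Since the index is bounded, that change is half the Maslov winding of the orbit, up to a bounded error. We cancel it by adding to $H$ a multiple $G$ of the local winding density. The unnormalized spectral invariant is then almost constant, while the mean value of the Hamiltonian moves at speed $-\fS(H)$.

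The idea that derivatives of asymptotic spectral invariants are averages over orbits is used in \cite{Vi,Ir}. Floer complexes for varying symplectic forms are studied in \cite{Zh}. The direction $c_1$ is special because it does not change the Novikov completion in any fixed degree.

\subsubsection*{Theorem \ref{thm:D}}
Altering a map on a set $B$ changes $\fS$ by half the winding inserted on $B$, up to an error proportional to the volume of $B$. It is therefore enough to insert a twist with many turns. Near a periodic point with a single elliptic plane, such a twist can be spread along a long orbit segment, which makes it $C^1$-small. The other directions may be hyperbolic.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects what we need on spectral invariants and Maslov winding. Theorem \ref{thm:C} is proved in Section \ref{sec:deform}, and Theorem \ref{thm:D} in Section \ref{sec:nonvanishing}. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:proofs}.

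\section{Spectral invariants and Maslov winding}\label{sec:prelim}

We use the convention $i_{X_H}\om=-dH$. Write $\cH=C^\infty(\R/\Z\times M)$, let $\mu$ be the probability measure proportional to $\om^n$, and put $\langle H\rangle=\int_0^1\int_MH\,d\mu\,dt$. The $C^2$-norm of a Hamiltonian means $\sup_t\|H_t\|_{C^2(M)}$.

By Ono's flux theorem \cite{On} and the Weinstein neighborhood theorem, a Hamiltonian diffeomorphism that is $C^1$-close to the identity is generated by a $C^2$-small Hamiltonian. Hence the surjections $\cH\to\tHam\to\Ham$ are continuous and open, for the $C^2$-topology on $\cH$ and the $C^1$-topology on the groups. Bi-invariance gives $\big|\|\phi\|_{\st}-\|\psi\|_{\st}\big|\le\|\phi\psi^{-1}\|$. Therefore
\begin{equation}\label{eq:open}
\{\|\phi\|_{\st}>0\}\text{ is $C^1$-open, and so also $C^\infty$-open.}
\end{equation}

\subsection{Spectral invariants}\label{sec:spectral}
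Let $(M,\om)$ be semipositive, and let $F$ be a Hamiltonian of period $k$ in time. The action of a contractible $k$-periodic orbit $x$ with capping $u$ is
\[
\cA(x,u)=\int_0^kF(t,x(t))\,dt-\int_u\om .
\]
For non-degenerate $F$ and regular auxiliary data, the Floer complex $(\mathrm{CF}_*,\partial)$ over $\mathbb Q$ is generated by the capped orbits, graded by the Conley--Zehnder index, and completed in the direction of decreasing action \cite{HS}. The action of a chain is the largest action of a generator occurring in it.

Counting Floer caps gives a cycle $\alpha\in\mathrm{CF}_n$ that represents $[M]$ \cite{PSS}. The spectral invariant is
\[
c(\om,F)=\inf\{\cA(\alpha+\partial b):b\in\mathrm{CF}_{n+1}\}.
\]
We use the following standard facts \cite{Sc,Oh,Us}.
\begin{enumerate}
\item We have $|c(\om,F)-c(\om,F')|\le\int_0^k\max|F_t-F'_t|\,dt$. So $c$ extends to all $F$, and $c(\om,0)=0$.
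\item The number $c(\om,F)-\int_0^k\int_MF\,d\mu\,dt$ depends only on the element of $\tHam$ generated by $F$, and is subadditive on $\tHam$.
\item Every boundary $z$ has a primitive of action at most $\cA(z)+1+\int_0^k(\max F_t-\min F_t)\,dt$.
\end{enumerate}
For $H\in\cH$, let $H^{(k)}$ be $H$ regarded as a $k$-periodic Hamiltonian, and set
\[
\bar c(\om,H)=\lim_{k\to\infty}\frac{c(\om,H^{(k)})}{k},\qquad \zeta(\om,H)=\bar c(\om,H)-\langle H\rangle .
\]
Then $\zeta$ is a function on $\tHam$, with $\zeta(\phi^k)=k\zeta(\phi)$ for $k\geq1$ and $|\zeta(\phi)|\le\|\phi\|$. Consequently
\begin{equation}\label{eq:lower}
|\zeta(\phi)|\le\|\phi\|_{\st}.
\end{equation}
If $\zeta$ descends to $\Ham$, the same argument gives \eqref{eq:lower} in $\Ham$. It is known to descend for symplectically aspherical manifolds \cite{Sc}, for $\C P^n$ \cite{EP}, and for minimal four-manifolds that are not rational or ruled \cite[Theorem 1.1 and the remark after it]{McD}. Finally, for $\lambda>0$,
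\begin{equation}\label{eq:scale}
\zeta(\lambda\om,\lambda H)=\lambda\,\zeta(\om,H).
\end{equation}

\subsection{Maslov winding}\label{sec:winding}
Here and in \S\ref{sec:qm}, $M$ need not be semipositive. Let $\pi:\Lambda\to M$ be the bundle of Lagrangian subspaces of $TM$. Choose a compatible almost complex structure, and a unitary connection on $\det_\C TM$ with Chern form $\rho$. The map ${\det}^2$ sends $\Lambda$ to the unit circle bundle of $(\det_\C TM)^{\otimes2}$. Let $\theta$ be the pull-back of the connection form, with angles measured in full turns. Then
\[
d\theta=-2\pi^*\rho ,
\]
where $\pi^*$ is the pull-back by the projection.

Let $F:\R\times M\to\R$ be smooth, $t_0\le t_1$, and $x\in M$. The linearized flow, started at time $t_0$, carries each $L\in\Lambda_x$ along a path in $\Lambda$. Integrate $\theta$ along this path up to time $t_1$, and average over $L$ with the $U(n)$-invariant probability measure. We call the result $w_F(t_0,t_1;x)$. It is smooth in $(t_0,t_1,x)$. For bounded $t_1-t_0$ it depends continuously on $F$ in the $C^2$-norm.

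Under a path of symplectic matrices starting at the identity, the ${\det}^2$-windings of any two Lagrangian subspaces differ by at most a constant depending on $n$. Up to the sign convention, they also lie within such a constant of the Conley--Zehnder index \cite{BG,RS}. So there is $D=D(n)$ with the following two properties. First, along any trajectory $x(t)$,
\begin{equation}\label{eq:add}
\big|w_F(t_0,t_2;x(t_0))-w_F(t_0,t_1;x(t_0))-w_F(t_1,t_2;x(t_1))\big|\le D .
\end{equation}
Second, let $F$ be $k$-periodic and let $(x,u)$ be a non-degenerate capped $k$-periodic orbit of index $n$. By Stokes' theorem, $w_F+2\int_u\rho$ is the average winding in a trivialization over $u$. Hence
\begin{equation}\label{eq:index}
\Big|w_F(t,t+k;x(t))+2\int_u\rho\,\Big|\le D\qquad\text{for all }t .
\end{equation}

For $H\in\cH$ put $W(H)=\lim_k\frac1k\int_Mw_H(0,k;x)\,d\mu$. By \eqref{eq:add} and the invariance of $\mu$, the limit exists, and
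\begin{equation}\label{eq:W}
\Big|\int_Mw_H(t,t+\ell;x)\,d\mu-\ell\,W(H)\Big|\le D\qquad(t\in\R,\ \ell\in\mathbb N).
\end{equation}

\subsection{The quasimorphism}\label{sec:qm}
Define a function $S$ by $S\om^n=n\rho\wedge\om^{n-1}$, and let $S_0=S-\int S\,d\mu$. If $\mu_s$ is the normalized volume of $\om_s$, then $\frac{d}{ds}\big|_{s=0}\mu_s=S_0\,\mu$. We set
\begin{equation}\label{eq:defS}
\fS(H)=\tfrac12W(H)-\int_0^1\!\!\int_MS_0H\,d\mu\,dt .
\end{equation}

\begin{lemma}\label{lem:qm}
The function $\fS$ descends to a homogeneous quasimorphism on $\tHam(M,\om)$. It is conjugation invariant and $C^1$-continuous.
\end{lemma}

\begin{proof}
Let $q(H)=\frac12\int w_H(0,1;x)\,d\mu-\int_0^1\int S_0H\,d\mu\,dt$. Consider a homotopy $\phi_{\sigma,t}$ with fixed endpoints, with mean-zero Hamiltonians $H$ in the $t$-direction and $F$ in the $\sigma$-direction. Then $F=0$ at $t=0,1$, and $\partial_\sigma H=\partial_tF-\om(X_F,X_H)$. By Stokes' theorem,
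\[
\partial_\sigma q=\int_0^1\!\!\int_M\big(S\,\om(X_F,X_H)-\rho(X_F,X_H)\big)\,d\mu\,dt .
\]
The integrand times $\om^n$ equals $\pm n(n-1)\,\rho\wedge dF\wedge dH\wedge\om^{n-2}$, which is exact, and is zero if $n=1$. So $q$ is a function on $\tHam$.

Represent a product by the concatenation of paths. Then \eqref{eq:add} gives $|q(\phi\psi)-q(\phi)-q(\psi)|\le D/2$, and $\fS$ is the homogenization of $q$. Homogeneous quasimorphisms are conjugation invariant. Finally, $\fS$ is the uniform limit of the $C^1$-continuous functions $q(\phi^k)/k$.
\end{proof}

\section{Deforming the symplectic form}\label{sec:deform}

In this section $(M,\om)$ is semipositive. If $c_1(A)<0$ and $s\ge0$, then $\om_s(A)\le\om(A)$. So $\om_s$ is semipositive for every $s\in[0,s_*]$.

\subsection{Spectral invariants along the deformation}
Fix $k$, a number $0<\delta\le s_*$, and a smooth family $F_s$, $s\in[0,\delta]$, of $k$-periodic Hamiltonians. If $F_{s_0}$ is non-degenerate for $\om_{s_0}$, its capped orbits continue smoothly to nearby $s$ with the same index. Write $\cA_s$ for the action of the continuation. Since orbits are critical points of the action,
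\begin{equation}\label{eq:variation}
\frac{d}{ds}\cA_s(x,u)=\int_0^k\partial_sF_s(t,x(t))\,dt-\int_u\rho .
\end{equation}

\begin{lemma}\label{lem:local}
Let $f(s)=c(\om_s,F_s)$, and suppose that $F_{s_0}$ is non-degenerate for $\om_{s_0}$. For $s$ close enough to $s_0$,
\[
|f(s)-f(s_0)|\le e(s):=\sup|\cA_s(x,u)-\cA_{s_0}(x,u)|,
\]
where the supremum is over the capped orbits of index $n$. Moreover, it is the maximum of finitely many functions of $s$.
\end{lemma}

\begin{proof}
There are finitely many orbits. Two cappings of one orbit with the same index differ by a sphere $A$ with $c_1(A)=0$, and $\om_s(A)$ does not depend on $s$. Thus in each degree only finitely many functions $\cA_s-\cA_{s_0}$ occur. This proves the last claim. It also shows that the completed groups $\mathrm{CF}_j$ for $s$ and for $s_0$ are canonically identified. We take $s$ so close to $s_0$ that $|\cA_s-\cA_{s_0}|\le1$ in degrees $n$ and $n+1$.

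Fix regular data for $s_0$, for both the differential and the Floer caps. For each $s$ choose regular data, converging to the fixed data as $s\to s_0$. We obtain differentials $\partial_s$ and cycles $\alpha_s$ on the same groups.

\smallskip
{\em Claim.} Given $E>0$, for all $s$ close enough to $s_0$ we have
\[
\cA_{s_0}(\alpha_s-\alpha_{s_0})\le-E,\qquad
\cA_{s_0}(\partial_sb-\partial_{s_0}b)\le\cA_{s_0}(b)-E\quad(b\in\mathrm{CF}_{n+1}).
\]

Indeed, the coefficients that have to agree count rigid caps, and index one cylinders modulo translation, whose energy is bounded in terms of $E$. At $s_0$ there are finitely many such solutions and they are regular. So each of them continues uniquely to nearby $s$, with the same sign. Conversely, consider a sequence of such solutions with parameters $s_i\to s_0$. A subsequence has a Gromov--Floer limit for the data at $s_0$. By regularity and semipositivity, this limit has no breaking and no bubbles in these dimensions \cite{HS,PSS}. So the sequence eventually consists of the continued solutions. This proves the claim.

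\smallskip
Let $B$ be a common upper bound, for $s$ near $s_0$, of $|f(s)|$, $\cA_s(\alpha_s)$ and $1+\int_0^k(\max F_s-\min F_s)\,dt$. Apply the claim with $E=3B+10$. Given $\tau\in(0,1)$, choose $b$ with
\[
\cA_{s_0}(\alpha_{s_0}+\partial_{s_0}b)\le f(s_0)+\tau .
\]
The boundary $\partial_{s_0}b$ has action at most $B+1$. By property (3) in \S\ref{sec:spectral} we may therefore assume $\cA_{s_0}(b)\le2B+1$. By the claim, the chains $\alpha_s+\partial_sb$ and $\alpha_{s_0}+\partial_{s_0}b$ differ by a chain of $\cA_{s_0}$-action less than $-B\le f(s_0)$. Hence $f(s)\le f(s_0)+\tau+e(s)$.

Now let $\tau\to0$. The opposite inequality follows in the same way with $s$ and $s_0$ exchanged. The choice of $E$ leaves room for the difference between $\cA_s$ and $\cA_{s_0}$.
\end{proof}

\begin{prop}\label{prop:lip}
Suppose there is a number $L$ with the following property. For every sufficiently $C^2$-small $k$-periodic $P$ and every $s$, the right-hand side of \eqref{eq:variation} has absolute value at most $L$ on all non-degenerate capped orbits of $(\om_s,F_s+P)$ of index $n$. Then $s\mapsto c(\om_s,F_s)$ is $L$-Lipschitz.
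\end{prop}

\begin{proof}
First, $c(\om_s,F_s+P)$ is continuous in $s$ for every $P$. At a non-degenerate parameter this is Lemma \ref{lem:local}. At any other parameter, make a small non-degenerate perturbation and use property (1), which is uniform in $s$.

Next, there are arbitrarily $C^\infty$-small $P$ such that $F_s+P$ is degenerate for only finitely many $s$. To see this, note that a finite-dimensional space of perturbations supported near time $k$ realizes all symplectic variations of the $1$-jet of the time-$k$ map, at all $(s,x)$. Having a degenerate fixed point is a closed algebraic condition on this jet, of codimension $2n+1=\dim([0,\delta]\times M)$. By parametric transversality, for almost every small $P$ it holds only at finitely many $(s,x)$.

For such $P$, Lemma \ref{lem:local} and \eqref{eq:variation} bound the Dini derivatives of $c(\om_s,F_s+P)$ by $L$ in absolute value, outside a finite set. A continuous function with this property is $L$-Lipschitz. Finally let $P\to0$.
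\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Choose a smooth family of symplectic bundle isomorphisms $(TM,\om_s)\to(TM,\om)$ that starts at the identity. Use it to transport $\theta$ to the Lagrangian bundle of $\om_s$. This defines windings $w^s_F$ for the $\om_s$-flows, with $w^0_F=w_F$. They satisfy \eqref{eq:add} and \eqref{eq:index} with the same $\rho$ and $D$.

Fix an integer $\ell$ with $(D+1)/2\ell\le\eps/3$, and define
\[
G(t,x)=-\frac1{2\ell}\,w_H(t,t+\ell;x).
\]
Then $G\in\cH$. By continuous dependence, there is $\eta>0$ such that
\begin{equation}\label{eq:close}
|w^s_F(t,t+\ell;x)-w_H(t,t+\ell;x)|\le1
\end{equation}
for all $(t,x)$, all $s\in[0,\eta]$, and all smooth $F:\R\times M\to\R$ within $C^2$-distance $\eta$ of $H$. Choose $\mathcal U$ and $\delta\le\eta$ so that $K+sG$ is within $\eta/2$ of $H$ for all $K\in\mathcal U$ and $s\in[0,\delta]$.

\smallskip
{\em Step 1. The function $s\mapsto\bar c(\om_s,K+sG)$ is $\eps/3$-Lipschitz.}
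Let $k$ be a multiple of $\ell$, let $P$ be $k$-periodic with $C^2$-norm at most $\eta/2$, and put $F=K+sG+P$. Let $(x,u)$ be a non-degenerate capped $k$-periodic orbit of $(\om_s,F)$ of index $n$. We have
\[
\int_0^kG(t,x(t))\,dt=-\frac1{2\ell}\int_0^\ell\ \sum_{j=0}^{k/\ell-1}w_H\big(t+j\ell,\,t+(j+1)\ell;\,x(t+j\ell)\big)\,dt .
\]
By \eqref{eq:close} and \eqref{eq:add}, the sum is within $(D+1)k/\ell$ of $w^s_F(t,t+k;x(t))$. By \eqref{eq:index}, the latter is within $D$ of $-2\int_u\rho$. Therefore
\[
\Big|\int_0^kG(t,x(t))\,dt-\int_u\rho\,\Big|\le\frac{(D+1)k}{2\ell}+\frac D2\le\frac{\eps k}3+\frac D2 .
\]
By Proposition \ref{prop:lip}, the function $c(\om_s,(K+sG)^{(k)})$ is Lipschitz in $s$ with this constant. Divide by $k$ and let $k\to\infty$.

\smallskip
{\em Step 2. The mean value.}
Let $m_K(s)=\int_0^1\int_M(K+sG)\,d\mu_s\,dt$. Then
\[
m_H'(0)=\langle G\rangle+\int_0^1\!\!\int_MS_0H\,d\mu\,dt .
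\]
By \eqref{eq:W} we have $|\langle G\rangle+\frac12W(H)|\le D/2\ell$. So \eqref{eq:defS} gives $|m_H'(0)+\fS(H)|\le\eps/3$. The derivative $m'_K(s)$ is continuous in $(K,s)$. After shrinking $\mathcal U$ and $\delta$, we get $|m_K'(s)+\fS(H)|\le2\eps/3$ for all $K\in\mathcal U$ and $s\in[0,\delta]$.

Since $\zeta(\om_s,K+sG)=\bar c(\om_s,K+sG)-m_K(s)$, the theorem follows from the two steps. \qed

\section{Non-vanishing of the quasimorphism}\label{sec:nonvanishing}

In this section $(M,\om)$ is any closed symplectic manifold. We use the same letter for an element of $\tHam$ and for its time-one map. Products are represented by concatenations of fixed paths, and $w(\phi,x)$ denotes the total winding of the path at $x$.

\subsection{Perturbations with small support}

\begin{lemma}\label{lem:induce}
Let $\phi\in\tHam$, and let $g$ be generated by a Hamiltonian $F$ compactly supported in an open set $B$. Then
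\[
\Big|\fS(\phi g)-\fS(\phi)-\frac12\int_Bw(g,x)\,d\mu+\int_0^1\!\!\int_BS_0F\,d\mu\,dt\Big|\le\frac32D\,\mu(B).
\]
\end{lemma}

\begin{proof}
Put $\psi=\phi g$. The last term in \eqref{eq:defS} is additive under concatenation. So we must show that
\[
\Big|W(\psi)-W(\phi)-\int_Bw(g,x)\,d\mu\Big|\le3D\mu(B).
\]
By \eqref{eq:add} and Kingman's theorem, the limit $\bar w_\phi(x)=\lim_kw(\phi^k,x)/k$ exists almost everywhere, and $W(\phi)=\int\bar w_\phi\,d\mu$. The same holds for $\psi$. The set $M_0$ of points whose forward orbit never meets $B$ is the same for the two maps, and $\bar w_\phi=\bar w_\psi$ on $M_0$.

Let $\tau(y)$ be the first return time of $y\in B$ under $\phi$. Put $f_\phi(y)=w(\phi^{\tau(y)},y)$ on $B$, and $f_\phi=0$ elsewhere. This function is integrable, because $|f_\phi|\le C\tau$ and $\int_B\tau\,d\mu\le1$.

Almost every $x\notin M_0$ visits $B$ infinitely often. If $k$ is one of the visit times, cutting the orbit at its earlier visits gives
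\[
\Big|w(\phi^k,x)-\sum_{j<k}f_\phi(\phi^jx)\Big|\le D\sum_{j<k}\mathbf 1_B(\phi^jx)+C(x).
\]
Divide by $k$, apply Birkhoff's theorem, and integrate. We obtain
\[
\Big|\int_{M\setminus M_0}\bar w_\phi\,d\mu-\int_Bf_\phi\,d\mu\Big|\le D\mu(B),
\]
and likewise for $\psi$.

The $\psi$-excursion from $y\in B$ consists of the path of $g$, followed by the $\phi$-excursion from $g(y)\in B$. Hence $|f_\psi(y)-w(g,y)-f_\phi(g(y))|\le D$. Since $g$ preserves $B$ and $\mu$, the lemma follows.
\end{proof}

\subsection{Periodic points with an elliptic plane}
We say that a periodic point $x$ of $\phi$, of period $p$, has an {\em elliptic plane} if $d_x\phi^p$ preserves a symplectic two-plane on which it is conjugate to an irrational rotation. Nothing is assumed about the remaining eigenvalues.

We use the following theorem of Bessa, Rocha and Torres \cite{BRT}, which builds on work of Newhouse \cite{Ne}. Let $\mathcal E$ be a regular connected component of an energy level of a Hamiltonian on a closed symplectic manifold of dimension at least four. Suppose that, for all $C^2$-close Hamiltonians and all nearby energies, every closed orbit on the continuation of $\mathcal E$ is hyperbolic. Then the flow on $\mathcal E$ is Anosov.

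\begin{lemma}\label{lem:plane}
The elements having a periodic point with an elliptic plane are $C^1$-dense in $\tHam(M,\om)$.
\end{lemma}

\begin{proof}
{\em Step 1. No Hamiltonian diffeomorphism $\phi$ is Anosov.}
Suppose it is. Pass to a connected cover of degree at most two on which the unstable bundle is orientable, and lift $\phi$ using the isotopy. The lift is a volume-preserving Anosov map, so it has infinitely many periodic points. All fixed points of an even iterate have the same index $\pm1$. By the Lefschetz formula, their number is the absolute value of the Euler characteristic, whatever the iterate. This is a contradiction.

\smallskip
{\em Step 2. A non-hyperbolic periodic point.}
Let $H\in\cH$. On $M\times T^2$, with coordinates $t\in\R/\Z$ and $r\in\R/R\Z$ for a large $R$, take a Hamiltonian equal to $r+H(t,x)$ near $\mathcal E=\{r=-H\}$. Its flow on $\mathcal E$ is the suspension of $\phi_H$, so it is not Anosov.

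By the theorem above, some arbitrarily $C^2$-close hypersurface carries a non-hyperbolic closed orbit. This hypersurface is a graph $\{r=-H'\}$, with $H'$ of class $C^2$ and $C^2$-close to $H$. Thus $\phi_{H'}$ has a periodic point whose return derivative $A$ has an eigenvalue of modulus one.

\smallskip
{\em Step 3. The matrix $A$ is a limit of symplectic matrices with an elliptic plane.}
There is a linearly independent pair of vectors $v=(v_1,v_2)$ with $Av=vE_0$, where $E_0\in SL_2(\R)$ and $|\operatorname{tr}E_0|\le2$. For a non-real eigenvalue, take the real and imaginary parts of an eigenvector. For the eigenvalue $\pm1$, use the fact that its algebraic multiplicity is even.

Choose $E\in SL_2(\R)$ near $E_0$ and conjugate to an irrational rotation. Choose $v'$ near $v$ with $\om(v_1',v_2')\ne0$. The pairs $Av'$ and $v'E$ are both close to $Av$, and $\om$ takes the same value on them. On linearly independent pairs the function $\om$ is a submersion, and the symplectic group acts on its level sets infinitesimally transitively. So there is a symplectic $Q$ close to the identity with $QAv'=v'E$. The matrix $QA$ has an elliptic plane.

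\smallskip
{\em Step 4.}
Approximate $H'$ in $C^2$ by a smooth Hamiltonian. Along the finite orbit from Step 2, the resulting errors in position and derivative are as small as we like. We correct them, and insert $Q$, by composing with a Hamiltonian diffeomorphism supported in fixed disjoint Darboux balls around the orbit and affine near their centers. This correction tends to the identity as the errors tend to zero and $Q$ tends to the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
Openness follows from Lemma \ref{lem:qm}. Let $\phi$ have a periodic point $x_0$ with an elliptic plane. By Lemma \ref{lem:plane}, it suffices to show that $\fS$ is not constant on any $C^1$-neighborhood of $\phi$.

Take a Darboux chart $(z,v)\in\R^2\times\R^{2n-2}$ at $x_0$ in which the elliptic plane is the $z$-plane. Its symplectic complement is invariant under the return derivative too. Hence there is $\kappa$ such that
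\[
|d(z\circ\phi^{-j})|<\kappa\quad\text{at }\phi^j(x_0),\qquad\text{for all }j\ge0 .
\]
We shall choose parameters $m,N,y,r,\delta$, in this order.

Given $N$, the bound above holds at $\phi^j(y)$, $0\le j\le N$, for all $y$ near $x_0$. The map $\phi^{N!}$ is not the identity near $x_0$, because the rotation is irrational. So we can choose such a $y$ with $y,\phi(y),\dots,\phi^N(y)$ distinct. Translate the chart so that $y$ is the origin. Then choose $r$ so small that the box $\{|z|<r,\ |v|<r\}$ has pairwise disjoint images under $\phi^0,\dots,\phi^N$, and that the bound holds on the $j$-th image for each $j\le N$.

Fix a smooth function $h$ on $[0,\infty)$, supported in $[0,1)$, with $h(0)=1$. Fix a cut-off function $\chi:\R^{2n-2}\to[0,1]$ supported in the open unit ball, whose average over this ball is at least $1/2$. For $n=1$ take $\chi=1$. For $\delta<r$ put
\[
B=\{|z|<\delta,\ |v|<r\},\qquad F(z,v)=m\,\delta^2\,\chi(v/r)\,h(|z|^2/\delta^2).
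\]
Let $g^t$ be the flow of $F$, and $g=g^1$. As $\delta\to0$ with the other parameters fixed, $F$, $dF$, $F_{zv}$ and $F_{vv}$ tend to zero uniformly. On the other hand $|F_{zz}|\le C_1m$, where $C_1$ depends only on $h$.

\smallskip
{\em Step 1. If $m$ is large and $\delta$ is small, then $\fS(\phi g)\neq\fS(\phi)$.}
Use the rescaled variable $Z=z/\delta$. As $\delta\to0$, the linearized flow of $F$ converges uniformly to the direct sum of the identity in $v$ and the linearization of a planar twist. This twist rotates the circle of radius $|Z|$ with angular velocity $2m\chi(v/r)h'(|Z|^2)$. It rotates the tangent lines to that circle at the same rate.

Over the chart, $\theta$ differs from the standard ${\det}^2$-phase form by the differential of a bounded function on $\Lambda$, plus the pull-back of a one-form on $M$. The trajectories of $F$ have length tending to zero with $\delta$. So for small $\delta$,
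\[
\Big|w(g,(z,v))-\frac{2m}{\pi}\,\chi(v/r)\,h'(|Z|^2)\Big|\le C_2\quad\text{on }B,
\]
where $C_2$ depends only on $\theta$ and the original chart. The average of $h'(|Z|^2)$ over the unit disk is $\int_0^1h'=-1$. Therefore
\[
\int_Bw(g,x)\,d\mu\le\Big(C_2-\frac m\pi\Big)\mu(B).
\]
Fix $m$ with $m/\pi>C_2+3D+2$. For small $\delta$ we have $|S_0F|\le1$, and Lemma \ref{lem:induce} gives $\fS(\phi g)<\fS(\phi)$.

\smallskip
{\em Step 2. The element $\phi g$ is conjugate to a $C^1$-small perturbation of $\phi$.}
Define
\[
u=\prod_{j=1}^{N-1}\phi^jg^{1-j/N}\phi^{-j},\qquad \hat g=\prod_{j=0}^{N-1}\phi^jg^{1/N}\phi^{-j}.
\]
The sets $\phi^j(B)$ are disjoint. Comparing the factors supported in each of them gives $(\phi^{-1}u^{-1}\phi)\,g\,u=\hat g$. That is,
\[
u^{-1}(\phi g)\,u=\phi\,\hat g\qquad\text{in }\tHam .
\]
Thus $\fS(\phi\hat g)=\fS(\phi g)\ne\fS(\phi)$.

The element $\hat g$ is generated by $\hat F=\frac1N\sum_{j<N}F\circ\phi^{-j}$, whose summands have disjoint supports. By the chain rule, the only term in the derivatives of $F\circ\phi^{-j}$ of order at most two that does not tend to zero with $\delta$ is
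\[
F_{zz}\big(d(z\circ\phi^{-j}),\,d(z\circ\phi^{-j})\big).
\]
Hence $\limsup_{\delta\to0}\|\hat F\|_{C^2}\le C_1m\kappa^2/N$. The constants $C_1$, $m$ and $\kappa$ do not depend on $N$. Taking $N$ large and then $\delta$ small, we make $\hat g$ arbitrarily $C^1$-close to the identity. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

For a given symplectic form, consider the following statement.
\begin{center}
$(\ast)$\quad Every $H\in\cH$ with $\fS(H)\ne0$ is a $C^\infty$-limit of Hamiltonians with $\zeta\neq0$.
\end{center}
Let $\mathcal O=\{\fS\ne0\}\subset\tHam$. By Theorem \ref{thm:D} this set is $C^1$-open and dense. Together with \eqref{eq:open} and \eqref{eq:lower}, statement $(\ast)$ therefore implies that linear growth is typical in $\tHam$.

If $\zeta$ descends to $\Ham$, we use the image of $\mathcal O$, which is again $C^1$-open and dense, and obtain the same conclusion in $\Ham$. Descent holds in the cases listed in the two theorems, by \S\ref{sec:spectral}. Note that symplectic asphericity, and being a minimal four-manifold that is not rational or ruled, are preserved when $\om$ is replaced by $\om_s$. It remains to prove $(\ast)$.

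\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\rho=a\om$, so that $\om_s=(1+sa)\om$. Let $\fS(H)\neq0$. If $\zeta(\om,H)\ne0$ there is nothing to prove. Otherwise apply Theorem \ref{thm:C} with $\eps=|\fS(H)|/2$ and $K=H$. By \eqref{eq:scale}, for all small $s>0$,
\[
\Big|\zeta\Big(\om,\frac{H+sG}{1+sa}\Big)\Big|=\frac{|\zeta(\om_s,H+sG)|}{1+sa}\ \ge\ \frac{s\,|\fS(H)|}{2(1+sa)}>0 .
\]
These Hamiltonians converge to $H$ in $C^\infty$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\fS_s$ be the quasimorphism of $(M,\om_s)$, defined with the same form $\rho$. Let $\{U_j\}$ be a countable base of the $C^\infty$-topology on $\cH$. Define $Y_j$ to be the set of $s\in[0,s_*)$ such that $\zeta(\om_s,\cdot)$ vanishes identically on $U_j$, while $\fS_s$ does not. If $s<s_*$ and $(\ast)$ fails for $\om_s$, then $s$ lies in some $Y_j$. So it suffices to show that each $Y_j$ is countable.

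Let $s_0\in Y_j$, and choose $H\in U_j$ with $\fS_{s_0}(H)\ne0$. Apply Theorem \ref{thm:C} to the semipositive form $\om_{s_0}$, with $\eps=|\fS_{s_0}(H)|/2$. For all small $\sigma>0$ we have $H+\sigma G\in U_j$ and
\[
|\zeta(\om_{s_0+\sigma},H+\sigma G)|\ge\tfrac12\,\sigma\,|\fS_{s_0}(H)|>0 .
\]
Hence $s_0+\sigma\notin Y_j$. Thus every point of $Y_j$ is isolated from the right in $Y_j$, and a subset of $\R$ with this property is countable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H. Alizadeh and E. Shelukhin, {\em Invariant sets and spectral rigidity of Hamiltonian diffeomorphisms}, arXiv:2610.12279 (2026).

\bibitem{BG} J. Barge and \'E. Ghys, {\em Cocycles d'Euler et de Maslov}, Math. Ann. 294 (1992).

\bibitem{BRT} M. Bessa, J. Rocha and M. J. Torres, {\em Hyperbolicity and stability for Hamiltonian flows}, J. Differential Equations 254 (2013); arXiv:1204.1161.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, {\em On the generic behavior of the spectral norm}, Pacific J. Math. 328 (2024), 119--135.

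\bibitem{En} M. Entov, {\em Commutator length of symplectomorphisms}, Comment. Math. Helv. 79 (2004).

\bibitem{EP} M. Entov and L. Polterovich, {\em Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), 1635--1676.

\bibitem{HS} H. Hofer and D. Salamon, {\em Floer homology and Novikov rings}, in: The Floer memorial volume, Birkh\"auser, 1995.

\bibitem{Ir} K. Irie, {\em Equidistributed periodic orbits of $C^\infty$-generic three-dimensional Reeb flows}, J. Symplectic Geom. 19 (2021).

\bibitem{Ki} A. Kislev, {\em Hofer growth of $C^1$-generic Hamiltonian flows}, Comment. Math. Helv. 91 (2016), 21--38.

\bibitem{McD} D. McDuff, {\em Monodromy in Hamiltonian Floer theory}, Comment. Math. Helv. 85 (2010); arXiv:0801.1328.

\bibitem{Ne} S. Newhouse, {\em Quasi-elliptic periodic points in conservative dynamical systems}, Amer. J. Math. 99 (1977).

\bibitem{Oh} Y.-G. Oh, {\em Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The breadth of symplectic and Poisson geometry, Birkh\"auser, 2005, 525--570.

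\bibitem{On} K. Ono, {\em Floer--Novikov cohomology and the flux conjecture}, Geom. Funct. Anal. 16 (2006).

\bibitem{Os} Y. Ostrover, {\em A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003).

\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, {\em Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{Po} L. Polterovich, {\em Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. 150 (2002), 655--686.

\bibitem{PR} L. Polterovich and D. Rosen, {\em Function theory on symplectic manifolds}, CRM Monograph Series 34, Amer. Math. Soc., 2014.

\bibitem{Py} P. Py, {\em Quasi-morphismes et invariant de Calabi}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem{RS} J. Robbin and D. Salamon, {\em The Maslov index for paths}, Topology 32 (1993), 827--844.

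\bibitem{Ru} D. Ruelle, {\em Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 42 (1985).

\bibitem{Sc} M. Schwarz, {\em On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{Sh} E. Shelukhin, {\em The Action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures}, Comment. Math. Helv. 89 (2014); arXiv:1105.5814.

\bibitem{Us} M. Usher, {\em Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 57--128.

\bibitem{Vi} N. Vichery, {\em Spectral invariants towards a non-convex Aubry--Mather theory}, arXiv:1403.2058.

\bibitem{Zh} J. Zhang, {\em Symplectic structure perturbations and continuity of symplectic invariants}, Algebr. Geom. Topol. 19 (2019).

\end{thebibliography}

\end{document}
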